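\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand\scheme[1]{\langle #1\rangle}
\newcommand{\highlight}[2]{\smallskip\begin{center}\begin{minipage}{.93\textwidth}\itshape #1\normalfont\quad\small(\mbox{#2})\end{minipage}\end{center}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Maximal T-curves in every degree]{Maximal T-curves in every degree:\\ outer ovals and Ragsdale's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

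\begin{document}

\begin{abstract}
We show that a maximal T-curve of degree $d\geq8$ has at least three outer ovals, whereas Hilbert's construction gives $M$-curves with only two.
Hence combinatorial patchworking realizes all nonempty real schemes of degree $d$ if and only if $d\leq7$.
We also prove the refined Ragsdale conjecture for maximal T-curves of all even degrees, by excluding the case left open by Haas (1997).
For $d\equiv2\pmod4$ we determine exactly which numbers of even and odd ovals occur.
\end{abstract}

\maketitle

\section{Introduction}

By Harnack's theorem \cite{Harnack} of 1876, a smooth real plane projective curve of degree $d$ has at most $g+1$ real components, where $g=\frac12(d-1)(d-2)$.
Curves with that many components are \emph{maximal}, or \emph{$M$-curves}.
In 1891 Hilbert \cite{Hilbert} built $M$-curves with deeply nested ovals, and the classification of the ambient isotopy types, or \emph{real schemes}, later became part of his 16th problem.
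A rich source of examples is Viro's combinatorial patchworking \cite{Viro84}.
It turns a unimodular triangulation of the triangle $d\cdot\Delta_2$ with signs at the vertices into a \emph{T-curve} of degree $d$.

Itenberg \cite[\S7]{Itenberg} proved that T-curves miss some real schemes once the degree is large enough.
Answering a question of Itenberg and Viro \cite{IV}, Geiselmann et al.\ \cite{Limits} realized all nonempty real schemes of degree $d\leq7$ by T-curves and showed that some $M$-curves of degree eight are not T-curves.
They report that Demory found the latter independently.
Since then, the maximal T-curves of degrees eight and nine have been enumerated by computer \cite{Enum}.
These results leave open the degrees between nine and the range covered by Itenberg's argument.
We give one obstruction that works in all degrees from eight on.
An oval is \emph{outer} if no other oval surrounds it.
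\highlight{A maximal T-curve of degree $d\geq8$ has at least three outer ovals.}{Theorem~\ref{thm:outer}}
Hilbert's method gives $M$-curves with exactly two outer ovals in every degree $d\geq6$.
This settles the question for all degrees.
\highlight{In every degree $d\geq8$ some $M$-curve is not isotopic to any T-curve of degree $d$.}{Corollary~\ref{cor:all}}

The obstruction in \cite{Limits} is of a different kind.
For a curve of degree $d=2k$, let $p$ and $n$ count the ovals that lie inside an even and an odd number of other ovals, respectively.
Ragsdale \cite{Ragsdale} conjectured that
\begin{equation}\label{eq:ragsdale}
 p\leq\tfrac32k(k-1)+1\qquad\text{and}\qquad n\leq\tfrac32k(k-1).
\end{equation}
Viro \cite{Viro80} found $M$-curves of degree eight with $(p,n)=(3,19)$, which exceed the second bound by one, and it is shown in \cite{Limits} that no T-curve has this pair.
The \emph{refined} Ragsdale conjecture bounds both $p$ and $n$ by $\frac32k(k-1)+1$; see \cite{BBR}.
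It fails for non-maximal T-curves \cite{Itenberg}.
For maximal T-curves Haas \cite{Haas} proved the bound on $p$, and he showed that the bound on $n$ can only fail if $n=\frac32k(k-1)+4$.
We exclude this value.
\highlight{Maximal T-curves of every even degree satisfy the refined Ragsdale conjecture.}{Theorem~\ref{thm:ragsdale}}
In half of the even degrees this gives a complete list, as \cite{Limits} does in degree eight.
\highlight{For $d\equiv2\pmod4$, the pairs $(p,n)$ of maximal T-curves are exactly those allowed by \eqref{eq:ragsdale} and the Gudkov--Rokhlin congruence.}{Theorem~\ref{thm:pairs}}
For $d\equiv0\pmod4$ our bound on $n$ is no better than that of Haas.
We do not decide whether $n=\frac32k(k-1)+1$ occurs in those degrees when $d\geq12$.
None of our proofs uses a computer.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls Haas' description of maximal T-curves and explains how to read off ovals from it.
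Section~\ref{sec:outer} counts outer ovals, and Section~\ref{sec:ragsdale} treats Ragsdale's conjecture.
Section~\ref{sec:real} contains the constructions, and Section~\ref{sec:outlook} lists what remains open.

\section{Maximal T-curves}\label{sec:prelim}

\subsection{Twisted edges}
Let $\Delta$ be the triangle with \emph{corners} $(0,0)$, $(d,0)$, $(0,d)$.
Let $\cT$ be a unimodular triangulation of $\Delta$, with signs $\sigma(x,y)\in\FF_2$ at its vertices.
Four mirror copies of $\Delta$ are glued to form $\RP^2$.
The vertex $((-1)^ix,(-1)^jy)$ gets the sign $\sigma(x,y)+ix+jy$, and the T-curve separates the two signs in each triangle.
If $\cT$ is regular, the T-curve is isotopic to an algebraic curve of degree $d$ \cite{Viro84}.
Our restrictions hold whether or not $\cT$ is regular.

The components of the curve are its \emph{loops}, and those of the complement are its \emph{regions}.
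The \emph{root region} $O$ is the one outside all ovals.
For odd $d$ exactly one loop, the pseudo-line $J$, has the same region on both sides, and that region is $O$.

The \emph{class} $[w]$ of a lattice point is its residue modulo two.
We write $0$, $a=(1,0)$, $b=(0,1)$, $c=(1,1)$ for the classes.
Points of class $0$ are \emph{even}, and the others are \emph{odd}.
The \emph{heights} $h_a=y$, $h_b=x$, $h_c=d-x-y$ vanish on the sides $L_a$, $L_b$, $L_c$ of $\Delta$.
\emph{Row $j$} is the line $y=j$.
The points $(1,1)$, $(d-2,1)$, $(1,d-2)$ are the \emph{inner corners}.
We freely use the six lattice symmetries of $\Delta$.

On a triangle $t$ of $\cT$ the signs extend uniquely to a function $\sigma_t=xy+(\text{affine})$ on $\FF_2^2$, a Harnack sign distribution.
In each of the four copies, it gives one sign to a single \emph{special} class and the opposite sign to the other three.
Each class is special in exactly one copy, and the special classes of two copies glued along $L_s$ differ by $s$.
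The curve has three arcs over $t$.
For each vertex $w$, the \emph{$w$-arc} cuts off $w$ in the copy where $[w]$ is special.

An interior edge $vw$ is \emph{twisted} if the functions $\sigma_t$ of its two triangles differ.
Crossing it then adds $[v]+[w]$ to the special class in every copy, so a $v$-arc continues as a $w$-arc.
Across an untwisted edge a $v$-arc continues as a $v$-arc.

\begin{theorem}[Haas \cite{Haas}; see also \cite{BBR} and {\cite[\S3]{Limits}}]\label{thm:haas}
A T-curve is maximal if and only if every twisted edge has an endpoint on $\partial\Delta$, and every interior vertex has an even number of twisted edges to the points of each class.
Every set of interior edges of $\cT$ with these two properties is the set of twisted edges for some $\sigma$.
\end{theorem}

From now on the T-curve is maximal.
A twisted edge with both ends on $\partial\Delta$ is a \emph{chord}.
An interior endpoint of a twisted edge is an \emph{apex}, and the other ends of its twisted edges are its \emph{base points}.
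All twisted edges together cut $\Delta$ into \emph{zones}, and those at a single apex cut $\Delta$ into the \emph{sectors} of that apex.

We also need the following standard fact on placing and pulling \cite[\S4.3]{DRS}.

\begin{lemma}\label{lem:regular}
Let $\Pi_1\subset\dots\subset\Pi_m=\Delta$ be convex lattice polygons, and fix a regular lattice triangulation of $\Pi_1$.
Then some regular unimodular triangulation of $\Delta$ subdivides this triangulation and all the $\Pi_i$.
\end{lemma}

\subsection{Regions and loops}
Let $Z$ be a zone and $\kappa$ a class.
In the copy of $Z$ where $\kappa$ is special, all vertices of the other classes lie in one region.
We call it $\rho(Z,\kappa)$.

\begin{lemma}\label{lem:glue}\leavevmode
\begin{enumerate}
\item[(i)] Let $Z$ contain a lattice point $P\in L_s$.
Then $\rho(Z,\cdot)$ agrees on the two classes of odd height over $L_s$.
Its values on the other two classes are the regions on the two sides of the $P$-arcs in $Z$.
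\item[(ii)] Let $Z$ and $Z'$ share a twisted edge, and let $\kappa,\kappa'$ be the two classes not occurring on it.
Then $\rho(Z,\kappa)=\rho(Z',\kappa')$.
\item[(iii)] Let $Z$ and $Z'$ share a lattice point $P\in\partial\Delta$.
If $\rho(Z,\kappa)=\rho$ for all $\kappa\neq[P]$, then the same holds for $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the copies with special classes $\kappa$ and $\kappa+s$ are glued at $P$.
The point $P$ is special in neither of them if $\kappa$ has odd height, and in exactly one of them otherwise.
For (ii), $\kappa$ is special for $Z$ in the copy where $\kappa'$ is special for $Z'$.
In (iii), the regions in question are exactly those containing a copy of $P$.
\end{proof}

Fix a \emph{base arc}, that is, a $P$-arc over some triangle with a vertex $P\in\partial\Delta$.
The \emph{front sector} of an apex $w$ is the sector containing that triangle, and the other sectors lie \emph{behind} $w$.
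For an interior lattice point that is not an apex, the front sector is $\Delta$.
In both cases let $Z_w$ be the zone at $w$ in the front sector.
The $w$-arcs over $Z_w$ lie on a single loop $C_w$, which borders $\rho(Z_w,[w])$.
We call $w$ an \emph{outer point} if this region is $O$.

\begin{lemma}\label{lem:distinct}
The loops $C_w$ are pairwise distinct, and none contains the base arc.
\end{lemma}

\begin{proof}
We use Haas' T-filling \cite{Filling}.
Take a hexagon for each triangle, with the three arcs as alternate sides, and glue the hexagons across the interior edges so that the arcs match.
The resulting surface has Euler characteristic $1-g$ and one boundary circle for each of the $g+1$ loops.
So it is a sphere with holes.

The closed curve through the hexagons around $w$ therefore separates the surface.
No edge at $w$ inside the front sector is twisted.
Hence, over that sector, the $w$-arcs lie on one side of the curve and all other arcs on the other side.
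So $C_w$ contains no other arc over the front sector of $w$.
Finally, of any two interior lattice points, one lies in the front sector of the other.
\end{proof}

We will often use the following observation.
If an interior lattice point $q$ lies behind an apex $w$ and $wq$ is an edge of $\cT$, then the triangles at $wq$ belong to $Z_q$.

\section{Outer ovals}\label{sec:outer}

\begin{theorem}\label{thm:outer}
A maximal T-curve of degree $d\geq8$ has at least three outer ovals.
\end{theorem}

\subsection{Even degree}\label{sec:even}
Let $d=2k$.
Then the corners are even, and the odd points of $L_s$ have class $s$.
A \emph{tooth} is a triangle spanned by an apex and two of its odd base points on one side.
A \emph{cap} is a triangle cut off at a corner by a chord with two odd ends.
The maximal teeth and caps have disjoint interiors.
Let $R$ be the closure of their complement in $\Delta$.
The teeth on $L_b$ and $L_c$ and the caps at $(0,d)$ lie in $\{y\geq1\}$, and symmetrically for the other sides.

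\begin{lemma}\label{lem:root}
Every zone $Z\subset R$ satisfies $\rho(Z,a)=\rho(Z,b)=\rho(Z,c)=O$.
\end{lemma}

\begin{proof}
Some zone in $R$ meets both $L_a$ and $L_b$.
By Lemma~\ref{lem:glue}(i) its three odd classes give one region $\rho$.
We show that this property spreads through $R$.
A twisted edge inside $R$ has an even end on $\partial\Delta$, so the property passes across it by Lemma~\ref{lem:glue}(iii).

It also passes from one flank of a maximal tooth to the other.
Let $w$ be the apex, and turn around $w$ through the tooth.
This crosses an even number of twisted edges with odd base points.
If $w$ is even, no other twisted edges are crossed, so the three regions of both zones contain the same copies of $w$.
If $w$ is odd, then $\sigma_t(0)$ is the same in both zones.
So in both zones the two odd classes other than $[w]$ give the regions of the two copies of $w$ with that sign.
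Lemma~\ref{lem:glue}(i) takes care of the class $[w]$.
These two kinds of steps reach every zone in $R$.

Follow such steps until a zone meets $L_c$ for the first time.
No gluing along $L_c$ has been used so far, but two of the three copies of this zone are glued along $L_c$.
Thus $\rho$ contains a closed path crossing the line at infinity once, and $\rho=O$.
\end{proof}

For a segment $e$ from $(x,0)$ to $(s,t)$ with $t>0$, define the \emph{slope}
\[
 \xi(e)=(x-s)/t .
\]
So $e$ meets row $1$ in the point $(x-\xi(e),1)$.
The right edge of a tooth on $L_a$ has a larger slope than its left edge.

\begin{proof}[Proof of Theorem~\ref{thm:outer} for even $d$]
Take the base arc in $R$.
It lies on an outer oval, by Lemmas~\ref{lem:glue}(i) and~\ref{lem:root}.
By Lemma~\ref{lem:distinct} it suffices to find two outer points.
Every odd lattice point of $R$ in the interior of $\Delta$ is one.
An inner corner lies in $R$ unless it is inside the cap at its own corner.
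We are done if two inner corners lie in $R$.

Suppose none does.
Then each maximal cap has coprime legs of length at least three.
Say the cap at $(0,0)$ has its longer leg on $L_a$.
Its chord has slope greater than $1$, while the chord of the cap at $(d,0)$ has slope less than $1$.
So there are two consecutive maximal teeth or caps along $L_a$ whose facing edges $e,e'$ satisfy $\xi(e)>1\geq\xi(e')$.
If $P$ is the lower end of $e$, then $P+(-1,1)\in R$ is an outer point of height one over $L_a$.
The longer legs of the three caps lie on at least two different sides.
This gives two outer points, which are distinct since no inner corner is in $R$.

Suppose $(1,1)$ is the only inner corner in $R$.
Let a maximal tooth have an apex $w\neq(1,1)$.
If $w$ is odd, it is an outer point.
If $w$ is even, take the triangle of $\cT$ inside the tooth along one of its edges at $w$.
Its third vertex is an outer point by Lemma~\ref{lem:glue}(ii).

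So assume that every maximal tooth has apex $(1,1)$.
Then only the caps at $(d,0)$ and $(0,d)$ have interior lattice points.
The point $(2,1)$ lies in $R$ unless the first of these is cut off by a chord from $(1,0)$ to a point with $x\leq y$.
The symmetric statement holds for $(1,2)$.
If neither point is in $R$, then both chords end in $(k,k)$, and $(3,3)\in R$ because $k>3$.
\end{proof}

\subsection{Odd degree}
Let $d\geq9$ be odd.
Now $c$ is the class with three odd heights, and the other classes are those of the corners.
We will always take the base arc on $J$, so we need three outer points.

A zone is \emph{full} if all four of its regions equal $O$.
By Lemma~\ref{lem:glue}(iii), fullness passes across chords.
An apex $w$ is \emph{marginal} if it has a sector such that the union $D_w$ of the other sectors is disjoint from a side of $\Delta$ or has no interior lattice point.
Otherwise it is \emph{central}.

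\begin{lemma}\label{lem:marginal}
If all apexes are marginal, then there are three outer points.
\end{lemma}

\begin{proof}
Each $D_w$ has at most one inner corner in its interior.
So no two of them cover $\Delta$, and they are nested or have disjoint interiors.
Let $R$ be the closure of their complement.
No $D_w$ contains a side in the relative interior of its boundary arc on $\partial\Delta$.
Hence $R$ meets all three sides, and so does one of the zones into which chords cut $R$.
By Lemma~\ref{lem:glue}(i) the four regions of that zone coincide and lie on both sides of a loop.
Thus all zones in $R$ are full, and a base arc in $R$ lies on $J$.

Each inner corner lies in $R$ or behind an apex of $R$, which yields an outer point in $R$.
These three points are distinct unless one inner corner lies behind another.
Say $(1,1)$ lies behind $w=(d-2,1)\in R$.
Then $D_w$ misses $L_c$ and is bounded by an edge from $w$ to a point $Q\in L_b$.
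Let $wQq$ be the adjacent triangle in $D_w$.
By unimodularity $q$ is an interior point or $q=(d-1,0)$.
In the second case $wQ$ and $wq$ would be the only twisted edges at $w$, although $[Q]\neq[q]$.
So $q$ is interior, and it is a further outer point by Lemma~\ref{lem:glue}(ii).
\end{proof}

Now let $v$ be a central apex.
Then every side contains a base point of $v$.
So each sector of $v$ is a \emph{side sector}, with boundary edges on one side, or a \emph{corner sector}, with boundary edges on two sides.

Over a sector, the curve consists of closed loops and two paths.
One path is formed by the $v$-arcs, and the other joins the arcs at the two base points.
The roles are exchanged from each sector to the next, and the number of sectors is even.
So these paths form two loops.
One of them is $J$, because $J$ meets all three coordinate axes.
Call a sector \emph{near} if its $v$-arcs lie on $J$, and \emph{far} otherwise.
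Near and far sectors alternate.

The curve crosses the axes once for each boundary edge of $\cT$.
Each oval crosses each axis an even number of times, and $J$ an odd number of times.
Therefore
\begin{equation}\label{eq:parity}
 \text{on each side, the near sectors together contain an even number of edges.}
\end{equation}
In particular, no near sector contains a whole side.

We take the base arc on $J$, over a triangle at $v$ in a far sector.
The \emph{zone of a sector} is its zone at the apex.
By Lemma~\ref{lem:glue}(i), the zone of a far corner sector is full.
For the zone of a far side sector, both classes of even height give $O$.
A sector is \emph{barren} if it has no outer point in its interior.

\begin{lemma}\label{lem:barren}
Let $S$ be a sector of $v$, with zone $Z$.
In \textup{(i)} we also allow a sector behind another apex.
\begin{enumerate}
\item[(i)] A side sector of height at least two is not barren if the classes of odd height give $O$.
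\item[(ii)] A far side sector is not barren if it has an interior lattice point of height two.
\item[(iii)] A far corner sector is not barren if it has an interior lattice point.
\item[(iv)] Let $S$ be a barren corner sector at $(0,0)$ with $\rho(Z,c)=O$, and let $v\neq(1,1)$.
Then a chord from $(x,0)$ to $(0,y)$, with $x,y\geq3$ odd, cuts off all odd interior lattice points of $S$.
If $h_a(v)>1$, then $(x,0)$ is the base point of $S$ on $L_a$, and likewise for $L_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the height be $h$.
At height one, $S$ contains an interval of length at least $(h-1)/h$ whose ends are non-integral multiples of $1/h$.
So there is an interior lattice point of height one.
It is an outer point unless it lies behind an apex $w$ of $Z$.
If $w$ has odd height, then $w$ is an outer point.
Otherwise take the triangle just behind an edge of $Z$ at $w$.
Its third vertex has odd height and is an outer point by Lemma~\ref{lem:glue}(ii).

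(ii) The given point is an outer point unless it lies behind an apex $w$ of $Z$.
If $w$ has even height, then $w$ is an outer point.
Otherwise Lemma~\ref{lem:glue}(i),(ii) show that (i) applies to a sector of $w$ adjacent to $Z$.

(iii) The zones reached from $Z$ across chords are full.
They cover $S$ or contain an apex other than $v$.

(iv) Let $F$ be the union of the zones reached from $Z$ across chords with an even end.
In these zones all odd classes give $O$, by Lemma~\ref{lem:glue}(i),(iii).
So $F$ contains no odd interior point of $S$.
It contains no even apex $w\neq v$ either.
Indeed, such a $w$ has an even number of twisted edges to each of $L_a$ and $L_b$, so (i) applies to a sector of $w$ adjacent to $F$.
Hence $F$ is bounded in $S$ by a chord with odd ends, which cuts off all odd interior points, including $(1,1)$.
If $F$ has a boundary edge on $L_a$, the third vertex of its triangle has height one, and it can only be $v$.
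\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer} for odd $d$]
By Lemma~\ref{lem:marginal} we may assume that there is a central apex $v$.
We show that $v$ is an outer point and that two of its sectors are not barren.

\emph{Case 1: $[v]\neq c$.}
By symmetry let $[v]=0$.
The base points on $L_a$ and $L_b$ are odd, so by \eqref{eq:parity} the corner sector $S_0$ at $(0,0)$ is far.
We take the base arc there.
Its zone is full, so $v$ is an outer point.
Moreover $S_0$ contains $(1,1)$ and is not barren.

Suppose all other sectors are barren.
Let $P$ be the base point of $S_0$ on $L_a$.
In the next sector the classes $b$ and $c$ give $O$, by Lemma~\ref{lem:glue}(ii).
That sector is not a side sector on $L_a$, by Lemma~\ref{lem:barren}(i).
It is not a corner sector at $(d,0)$, by Lemma~\ref{lem:barren}(iv), because $P$ has even distance from $(d,0)$.
So $P=(d,0)$, and likewise the other base point of $S_0$ is $(0,d)$.
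Thus the near sectors are side sectors on $L_c$, and Lemma~\ref{lem:barren}(i) forces $h_c(v)=1$.
Then $v$ is marginal, a contradiction.

\emph{Case 2: $[v]=c$.}
In a sector meeting $L_s$, the $v$-arcs lie between the regions of two copies of $v$ that are mirror images in $L_s$, by Lemma~\ref{lem:glue}(i).
Every side meets a near sector.
So $O$ contains such a pair of copies for each $s$, and hence it contains at least three copies of $v$.
It follows that $C_v$ borders $O$.
The same count shows that, after moving the base arc to another far sector if necessary, we may count $C_v$ among the outer ovals provided by Lemma~\ref{lem:distinct}; this is all we need from $v$.

Suppose that at most one sector is not barren.
The zone of every near sector has $\rho(Z,c)=O$.
So a barren near side sector has height one.

\emph{The apex $v$ is not an inner corner.}
Let $v=(1,1)$, and let $S$ be the sector containing $(2,1),\dots,(d-2,1)$.
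If $S$ is far, it is not barren by Lemma~\ref{lem:barren}(ii),(iii).
If $S$ is near and barren, it is a corner sector at $(d,0)$, and the chord from Lemma~\ref{lem:barren}(iv) cuts off $(2,1)$.
Such a chord ends in $(0,0)$ or $(0,d)$, so $S$ contains a whole side, which is impossible.
Hence $S$ is not barren.
By symmetry it also contains $(1,2),\dots,(1,d-2)$.
Then $v$ is marginal.

\emph{At most one corner sector is barren.}
By Lemma~\ref{lem:barren}(iii) such a sector is near.
Suppose there are two, at $(0,0)$ and at $(d,0)$.
Write $h_a,h_b,h_c$ for the heights of $v$, and $H=h_b+h_c$.
At $(0,0)$, Lemma~\ref{lem:barren}(iv) gives a chord with $3\leq x,y\leq d-2$.
Together with $v$ it spans a triangle with primitive edges and without odd interior points.
This triangle has at most one interior lattice point, so its normalized area is at most $3$:
\[
 3\geq xh_a-(x-h_b)y .
\]
Hence $x\geq h_b$, and $y\leq d-2$ gives $3\geq h_ah_b-(x-h_b)(H-2)$.
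Similarly $3\geq h_ah_c-(x'-h_c)(H-2)$, where $x'$ is the corresponding leg at $(d,0)$.
As $x$ and $x'$ are odd, $x+x'\leq d-1$.
Adding the two inequalities gives
\[
 6\geq h_aH-(h_a-1)(H-2)=d+h_a-2 ,
\]
which contradicts $d\geq9$.

Finally, either all near sectors or all far sectors are barren.
Assume the former, and say $h_b,h_c\geq3$.
A near sector with edges on $L_b$ or $L_c$ is a corner sector.
It has an odd number of edges on that side, by Lemma~\ref{lem:barren}(iv).
There is at most one such sector, so by \eqref{eq:parity} there is none.
Then $h_a=1$ and a single far sector contains $L_b$ and $L_c$, so $v$ is marginal.

Assume the latter.
Then all far sectors are side sectors, so the three corners lie in three distinct near sectors.
Two of these are barren, and one of the two is a side sector.
Say it lies on $L_a$ and contains $(0,0)$, so that $h_a=1$.
The adjacent far sector on $L_b$ has $(2,1)$ in its interior, contradicting Lemma~\ref{lem:barren}(ii).
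\end{proof}

\section{Even and odd ovals}\label{sec:ragsdale}

Throughout this section $d=2k$.

\begin{theorem}\label{thm:ragsdale}
A maximal T-curve of degree $2k$ satisfies $p,n\leq\frac32k(k-1)+1$.
If $k$ is odd, then $n\leq\frac32k(k-1)$.
\end{theorem}

The reduction to twisted edges with odd ends is due to Haas \cite{Haas} and is also the starting point in \cite{Limits}.
Sections~\ref{sec:weights} and~\ref{sec:faces} recover Haas' inequalities in a form that exhibits the case of equality.
The new part is the exclusion of that case.

\subsection{Weights}\label{sec:weights}
For an even point $z\in\Delta$, let $\mu(z)\in\{1,2,4\}$ be its number of copies in $\RP^2$.
For a set $X\subset\Delta$ cut out by primitive segments with odd ends, define the \emph{weight}
\[
 \omega(X)=2\operatorname{area}(X)-\sum_{z\in X\text{ even}}\mu(z).
\]
The weight is additive, and $\omega(\Delta)=2k^2-1$.

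The value $\sigma_t(0)$ changes exactly across the twisted edges with two odd ends.
Call $t$ \emph{white} if $\sigma_t(0)$ is the sign of $O$, and \emph{black} otherwise.
Let $\cW$ and $\cB$ be the white and the black part of $\Delta$.
By Lemma~\ref{lem:root}, everything outside the caps and the teeth with odd apex is white.

\begin{lemma}\label{lem:euler}
We have $p-n=k^2-\omega(\cB)$.
Equivalently,
\[
 p=\tfrac32k(k-1)+1-\tfrac12\omega(\cB),\qquad n=\tfrac32k(k-1)+\tfrac12\bigl(1-\omega(\cW)\bigr).
\]
\end{lemma}

\begin{proof}
Give $O$ the sign $-$.
The positive and the negative part of $\RP^2$ have Euler characteristics $p-n$ and $1-(p-n)$.
We compute the difference by counting monochromatic cells.

The copies of an odd vertex cancel, and so do the two monochromatic copies of an edge with odd ends.
A white triangle with odd vertices has one monochromatic copy, which is positive.
A white even vertex $z$ lying in $\tau$ triangles gives $\mu(z)$ vertices, $2\tau$ edges and $\tau$ triangles, all negative.
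Together they contribute $\tau-\mu(z)$.
Black cells contribute with the opposite sign.
So $2(p-n)-1=\omega(\cW)-\omega(\cB)$.
Now use $\omega(\Delta)=2k^2-1$ and $p+n=g+1$.
\end{proof}

\subsection{Faces and defects}\label{sec:faces}
A \emph{skeleton} is a set of non-crossing primitive segments in $\Delta$ with odd ends, such that each segment has an end on $\partial\Delta$ and each interior end lies on at least two segments.
The twisted edges with odd ends form a skeleton.
We use the words chord, apex, tooth and cap for any skeleton.
An \emph{$s$-edge} is an edge with an end on $L_s$.

The \emph{faces} of a skeleton are simple polygons.
They are bounded by parts of $\partial\Delta$ and by \emph{gates}, where a gate is a chord or a pair of edges at one apex.
Each gate cuts off a part of $\Delta$ with at most one corner, its \emph{inside}.
The inside is a cap, a tooth, or a quadrilateral at a corner.
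In the last case the gate is a \emph{bridge} and its apex is a \emph{pinch}.
A pinch with $a$- and $b$-edges has class $c$, so it has no $c$-edges.

Exactly one face $Z_0$, the \emph{central face}, lies outside all its gates.
Every other face lies inside exactly one of its gates, its \emph{exit}.
Among its other gates at most one, the \emph{entrance}, does not bound a tooth.
For a pinch $v$, the innermost bridge at $v$ is the exit of a face $Z^-(v)$, and the outermost one is a gate of a face $Z^+(v)$.

\begin{lemma}\label{lem:congruence}
Teeth and caps have weight divisible by $8$.
The inside of a bridge with apex $v$ has weight $\varphi(v)$ modulo $8$, where $\varphi(v)=\pm1$ depends only on $v$.
Moreover $\varphi(1,1)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular} and Theorem~\ref{thm:haas}, a tooth or cap is the black part of an algebraic maximal T-curve.
The first claim thus follows from Lemma~\ref{lem:euler} and the Gudkov--Rokhlin congruence $p-n\equiv k^2\pmod8$ for $M$-curves \cite{Rokhlin}.

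Moving a base point of a bridge adds or removes a tooth.
For $v=(s,t)$ and the corner $(0,0)$, we may therefore take the base points $(s+t-1,0)$ and $(0,s+t-1)$.
The weight is then $\frac12(s+t)^2-1\equiv\pm1\pmod8$.
\end{proof}

Let $Z$ be a face with $r$ reflex vertices.
All of them are apexes.
The \emph{opposite cone} at a reflex vertex is spanned by the prolongations of its two edges.
From each reflex vertex in turn, draw a \emph{cut} in a direction of that cone, up to the first point on $\partial Z$ or on an earlier cut.
We only use cuts that contain no further lattice point.
This divides $Z$ into $r+1$ open convex \emph{pieces}.

In each piece, order the even points by a generic linear function.
The midpoints of consecutive even points are distinct odd points of the piece.
Call these \emph{used}, and call the other odd interior points of $Z$ \emph{spare}.
Points of height one are always spare.
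If $Z$ has $m_0$ even and $m_1$ odd interior points, then its \emph{defect} is
\[
 \delta(Z):=r+1+m_1-m_0=\#\{\text{spare points}\}+\#\{\text{pieces without even points}\}.
\]
This holds for every choice of cuts and ordering.

Let $\nu$ be the number of non-reflex apexes of $Z$, and let $\gamma$ be the number of chords and corners of $\Delta$ on $\partial Z$.
On $\partial Z$ the odd points outnumber the even points by the number of skeleton edges.
So Pick's formula gives
\begin{equation}\label{eq:pick}
 \omega(Z)=2\delta(Z)+2\nu+\gamma-4\geq-4 .
\end{equation}
Put $\varphi=0$ for a gate that is absent or is not a bridge.
For $Z\neq Z_0$, Lemma~\ref{lem:congruence} gives $\omega(Z)\equiv\varphi(\text{exit})-\varphi(\text{entrance})\pmod8$.
With \eqref{eq:pick} this yields
\begin{equation}\label{eq:tight}
 \omega(Z)\geq\varphi(\text{exit})-\varphi(\text{entrance}).
\end{equation}

Linking $Z^-(v)$ to $Z^+(v)$ for every pinch arranges the non-central faces in chains.
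The chains linked to $Z_0$ are the \emph{channels}; there is at most one for each corner.
On any other chain the bounds \eqref{eq:tight} add up to zero.
The total weight $\Omega$ of $Z_0$ and the channels is at least $-4-3=-7$.

For the skeleton of a T-curve, a pinch has an even number of edges to each side.
So linked faces have the same color, and
\begin{equation}\label{eq:haasbound}
 \omega(\cB)\geq0,\qquad \omega(\cB)\equiv0\pmod8,\qquad \omega(\cW)\geq\Omega\geq-7 .
\end{equation}
Thus $\omega(\cW)$ is $1$ modulo $8$ for odd $k$, and $-1$ modulo $8$ for even $k$.
By Lemma~\ref{lem:euler}, Theorem~\ref{thm:ragsdale} follows once we exclude $\Omega=-7$.
Our tool for faces without defect is the following.

\begin{lemma}\label{lem:strip}
Let $\delta(Z)=0$, and let $v$ be a reflex vertex of $Z$.
Let $z$ be an even point in the interior of the opposite cone, such that the segment $vz$ is primitive and misses $Z\cap\partial\Delta$.
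Then an edge of $Z$ crosses $vz$.

Let $f$ be the first such edge, and draw the cut from $v$ to $f$ first.
Let $\ell$ be a primitive integral affine function vanishing at $v$ and $z$, and let $e$ be the edge at $v$ on which $\ell>0$.
Let $U$ be the open set between $e$ and $f$ in the strip $0<\ell<1$.
Then $U\subset Z$, and $U$ meets no edge and no segment joining two even points of one piece.
Every lattice point on $\ell=1$ strictly between $e$ and $f$ is an apex whose edges in $\partial Z$ lie in $\{\ell\geq1\}$.
\end{lemma}

\begin{proof}
Suppose that no edge crosses $vz$.
Prolong $vz$ up to $\partial Z$.
This splits $Z$ into two polygons with $r_1+r_2\leq r-1$ reflex vertices.
In the $i$th polygon the even interior points outnumber the odd ones by at most $r_i+1$.
By the same midpoint argument, this remains true after adding an interval of lattice points from the dividing segment.
Add $z$ to one polygon, and add all interior lattice points of the segment to the other.
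Then $m_0-m_1+1\leq r+1$, contradicting $\delta(Z)=0$.

A segment between lattice points that meets $U$ traverses the whole strip.
So it meets $e$, $f$ or the cut, which gives the claims on $U$.
A lattice point $q$ as in the last claim lies in $Z$ and in the interior of $\Delta$.
If it were interior to $Z$, it would be used.
But $\ell$ is even on even points, so the segment with midpoint $q$ would meet $U$.
Hence $q$ is an apex, and its edges avoid $U$.
\end{proof}

\subsection{Channels}\label{sec:channels}
Assume from now on that $\Omega=-7$.
Then $Z_0$ has three bridges, each with $\varphi=-1$.
All its apexes are reflex, and $\delta(Z_0)=0$.
Every channel face attains equality in \eqref{eq:tight}.
These conclusions persist under any change of the skeleton that preserves $\Omega$.
We arrange the following.
\begin{enumerate}
\item[(N1)] No gate of $Z_0$ or of a channel face bounds a tooth of height one.
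\item[(N2)] The first face of each channel, the one closest to the corner, has a chord as its entrance.
\item[(N3)] In a channel face, no apex of a tooth on one side has height three over the other side and can be joined within the face to an odd point of that side by a primitive segment.
\item[(N4)] A pinch of height one over one of its two sides has at least two edges to each of them.
\end{enumerate}
For (N1) delete such teeth, and for (N2) cut off a unimodular cap where needed.
Both have weight zero.
For (N3) add the segment, which splits the face into two faces of the same channel.
The original pinches satisfy (N4), and the new ones have both heights at least three.

Consider the channel at $(0,0)$.
The slope $\xi$ of an $a$-edge was defined in Section~\ref{sec:even}, and for a $b$-edge we exchange the coordinates.
The \emph{index} of an edge is
\[
 \iota(e)=\bigl\lceil(\xi(e)-1)/2\bigr\rceil,\qquad\text{so that}\qquad 2\iota(e)-1<\xi(e)\leq2\iota(e)+1 .
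\]
The index $\iota(v)$ of a pinch is the sum of the indices of its outermost $a$-edge and its outermost $b$-edge.

Along $L_a$, the $a$-edges of a face come in consecutive pairs $(e,e')$ with the face between them.
We call these pairs \emph{gaps}.
Consecutive gaps are separated by a tooth, across which the slope increases.
Let $e$ and $e'$ start at $(x,0)$ and $(x',0)$.
In a channel face $\xi(e')$ is not an odd integer, by (N1).
So the number of points of class $b$ on row $1$ strictly between $e$ and $e'$ equals
\begin{equation}\label{eq:gap}
 \iota(e)-\iota(e')+\tfrac12(x'-x).
\end{equation}
These points are interior to the face, as no $b$-edge has an apex of class $b$.
We call them, and their counterparts along $L_b$, \emph{drop points}.
They are spare.

\begin{proposition}\label{prop:channel}
Every pinch $v'$ of a channel satisfies $\iota(v')\geq\frac12(1-\varphi(v'))$.
\end{proposition}

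\begin{proof}
We use induction along the channel.
Let $Z=Z^-(v')$ have defect $\delta$ and $N\leq\delta$ drop points.
If $v'$ is reflex in $Z$, then its two edges in $Z$ have positive slopes with product greater than $1$.
So $\iota(v')\geq1$.
Assume therefore that $v'$ is not reflex.

Let $Z$ be the first face.
Then \eqref{eq:pick} gives $\delta=\frac12(1+\varphi(v'))$, so we need $\iota(v')\geq1-\delta$.
The entrance, from $(x,0)$ to $(0,y)$, has slope $x/y$ as an $a$-edge and $y/x$ as a $b$-edge.
Unless $x=y=1$, its two indices sum to at least $1$, and \eqref{eq:gap} gives $\iota(v')\geq1-N$.
If $x=y=1$, then $(1,1)\in Z$.
Either $(1,1)=v'$, and the claim is clear, or $(1,1)$ is spare.
In the latter case $\delta=1$, $N=0$ and $\iota(v')\geq0$.

Now let the entrance be a bridge with apex $v$.
Put $\epsilon=0$ if $v$ is reflex in $Z$, and $\epsilon=1$ otherwise.
Then \eqref{eq:pick} gives $\delta+\epsilon=1+\frac12(\varphi(v')-\varphi(v))$.
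By \eqref{eq:gap} and induction,
\[
 \iota(v')\geq\iota(v)-N\geq\tfrac12(1-\varphi(v'))-1+(\delta-N)+\epsilon .
\]
Suppose the claim fails for $v'$.
Then $v$ is reflex, $\delta=N\leq2$, and both inequalities are equalities.
So the drop points are the only spare points, and the two edges of every gap have a common base point.
Moreover the index does not increase across a tooth or at $v'$.
By (N4) we have $h_a(v'),h_b(v')\geq3$ and $v\neq(1,1)$.

\smallskip
\emph{Step 1: no gap $(e,e')$ has an integer strictly between $\xi(e')$ and $\xi(e)$.}
Suppose one does, say on $L_a$ with base point $P$.
If $N>0$, choose a gap that contains a drop point.
Every $b$-edge $f$ of $Z$ satisfies
\begin{equation}\label{eq:notflat}
 \iota(e')+\iota(f)\leq0 .
\end{equation}
Otherwise \eqref{eq:gap} would give $\iota(v')\geq1-\max(N-1,0)$.
This implies the claim, because $N=2$ forces $\varphi(v')=1$.

Let $u=\lceil\xi(e')\rceil$, and write $[i,j]=P+(i-uj,j)$.
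The edge $e$ lies to the left of the ray $i=0$.
The edge $e'$ passes between $[0,1]$ and $[1,1]$ and reaches row $3$.
The point $[i,2]$ is even exactly if $i$ is odd.

At height $5/2$, walk left from $e'$ to the first edge $f$ of $Z$.
Let $T\subset Z$ be the open trapezoid between $f$ and $e'$ with $2<y<3$.
Either $f=e$, or $f$ is a $b$-edge whose lower end is an apex.
Indeed, if $e$ reaches row $3$, it shields $T$ from $L_b$.
Otherwise $e$ ends in $v$, and by (N4) the face meets $L_b$ only where $y\geq3$.

If $u$ is even, then $[0,1]$ has class $c$ and is not spare.
So it is the apex of a tooth on $L_b$, and $f\neq e$.
If $f\neq e$, then $\xi(f)>0$.
Hence \eqref{eq:notflat} gives $u\leq1$, and also $\xi(f)<1$ if $u\in\{0,1\}$.
The lower end of $f$ has $i\leq0$.
Going up one row along $f$ changes $i$ by $u-1/\xi(f)$.
This is negative, and it is less than $-1$ if $u\leq0$.

In all cases, then, $f$ meets row $2$ at $i\leq0$.
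The open top side of $T$ contains a point $q$ of class $b$, namely $[0,3]$ for odd $u$ and $[-1,3]$ for even $u$.
Also, $f$ meets row $2$ at $x\geq1$, by (N1) and $v\neq(1,1)$.
So the open top and bottom sides of $T$ contain no drop point.
The point $q$ and all lattice points on the open bottom side are interior to $Z$, because an apex there would have an edge entering $T$.

Order the even points by $y+\varepsilon x$ for small $\varepsilon>0$.
Then each piece has at most one used point on row $3$.
The point $q$ is used, so it is the midpoint of an even point $z$ on the bottom side and an even point $z'$ on row $4$.
Suppose a horizontal neighbor of $z$ lies on the open bottom side.
It is used, so the piece of $z$ contains a second even point on row $2$.
The midpoint of that point and $z'$ is then spare, which is impossible on row $3$.

So $z$ is the only lattice point on the open bottom side.
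Hence $f$ ends in $[0,2]$ and $z=[1,2]$.
Now $[1,3]$ lies on the open top side.
If it were interior, it would be a second used point on row $3$ in the piece of $z$.
So it is the apex of a tooth on $L_b$.
The segment from $P$ to $[1,3]$ lies in $Z$.
Indeed, an edge to the left of $e'$ has $i\leq0$ on rows $1$ and $2$, and above row $2$ the segment runs in $T$.
This contradicts (N3).

\smallskip
\emph{Step 2: the exit.}
By Step 1 we have $N=\delta=0$.
Hence $\varphi(v)=1$ and $\iota(v)=0$.
All $a$-edges of $Z$ have the same index $m$, and all $b$-edges have index $-m$.
By symmetry let $m\leq0$.

Apply the shear $(x,y)\mapsto(x+2my,y)$, which preserves classes, and direct each edge from its base point to its apex.
Now all $a$-edges have $|\Delta x|<\Delta y$, and all $b$-edges have $|\Delta y|<\Delta x$.
If $m<0$, all $b$-edges descend.
By Step 1, if an $a$-edge leans left, then so do all later ones.
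Likewise, if a $b$-edge descends, then so do all later ones.
Only the edges at $v$ can be vertical or horizontal.

The function $x+y$ increases along all edges.
So on the inside of the exit it is maximal exactly at $v'$.
A lattice point of that inside, off its boundary, at which $x+y$ is smaller by one, is not covered by a tooth or by the inside of the entrance.
It cannot be a used point either.
Hence it is an apex.

If the last $a$-edge leans left, this applies to $v'-(0,1)$.
That point lies in the interior of $\Delta$; for $m<0$ this follows from $h_b(v')>3(2|m|-1)\geq2|m|$.
It has class $a$, so it is the apex of a $b$-edge.
If the last $b$-edge descends, then in the same way $v'-(1,0)$ is the apex of an $a$-edge.
These two edges would cross, since they reach one level of $x+y$ in the wrong order.
So the last $a$-edge leans right, or the last $b$-edge ascends.
In the second case $m=0$, and we exchange the coordinates.
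Thus we may assume that no $a$-edge leans left.

\smallskip
\emph{Step 3: the entrance.}
Take $v$ as the origin of the coordinates, without renaming the classes.
Apply Lemma~\ref{lem:strip} with $z=(1,1)$, and let $f$ be the edge it provides.

Let $f$ be a $b$-edge.
If $h_a(v)=1$, then all $b$-edges descend, so the apex of $f$ has height one.
This contradicts Step 1.
Otherwise the $a$-edge at $v$ leans right.
With $\ell=x-y$, the lemma makes $(0,-1)$ an apex whose edges lie in $\{\ell\geq1\}$.
But this point has class $a$, and $b$-edges arrive from smaller values of $\ell$.

So $f$ is an $a$-edge, and it leans right.
Take $\ell=y-x$.
The lemma shows that $(0,1)$ is the apex of a tooth on $L_b$.
By (N1), the $b$-edge at $v$ is then not horizontal.
It does not ascend, for otherwise $(-1,0)$ would be the apex of $a$-edges lying in $\{\ell\geq1\}$.
So all $b$-edges descend.

Consider the trapezoid with $1<y<2$ between the upper edge at $(0,1)$ and $f$.
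Its open bottom side lies in $U$, so no edge enters it.
Its open top side contains $(-1,2)$, of class $b$.
This point is not an apex, as its edges would enter the trapezoid.
So it is used.
But a segment between even points with this midpoint crosses the trapezoid and meets $U$.
This contradicts Lemma~\ref{lem:strip}.
\end{proof}

\subsection{The central face}

\begin{proof}[Proof of Theorem~\ref{thm:ragsdale}]
We still assume $\Omega=-7$ and derive a contradiction.
By Proposition~\ref{prop:channel} and symmetry, the three pinches of $Z_0$ have index at least one.

Since $\delta(Z_0)=0$, no interior point of $Z_0$ has height one.
A lattice point of height one strictly inside a gap is thus the apex of a tooth on another side.
Join it to a base point of the gap.
This preserves $\Omega$ and moves a face from $Z_0$ to a channel.
That face has no drop points, so by \eqref{eq:gap} the new pinch again has index at least one.
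Repeating this, we may assume that no gap of $Z_0$ has a lattice point of height one strictly inside.

Let $e_1,\dots,e_l$ be the $a$-edges of $Z_0$ from left to right.
In this sequence the slope never drops past an integer, and only $e_1$ and $e_l$ can have integral slope.
Seen from the corner $(d,0)$, the slope of an edge is $1-\xi$.
Let $m$ be the index of $e_1$ at $(0,0)$, and let $m'$ be the index of $e_l$ at $(d,0)$.
Then $\xi(e_1)>2m-1$ and $\xi(e_l)<2-2m'$.
So all slopes lie in $[2m-1,2-2m']$, and $m+m'\leq1$.

The six indices at the ends of the three sides therefore sum to at most $3$.
They also sum to at least $3$.
So the two indices on each side sum to $1$, and so do the two at each corner.
After a reflection we may assume $m\geq1$.
Then all $a$-edges have $2m-1\leq\xi\leq2m$, and cyclically on the other sides.
Directed towards their apexes, the edges satisfy
\[
\begin{array}{llll}
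 a\text{-edges:}& \Delta x<0,& \Delta y>0,& \Delta(x+y)\leq0,\\
 b\text{-edges:}& \Delta x>0,& \Delta y\geq0,& \Delta(x+y)>0,\\
 c\text{-edges:}& \Delta x\geq0,& \Delta y<0,& \Delta(x+y)<0.
\end{array}
\]
Equality is possible only for a bridge edge of height one, at the corner $(d,0)$, $(0,0)$, $(0,d)$, respectively.
The two edges of each gap have a common base point, since otherwise a lattice point of height one would lie between them.
So $Z_0\cap\partial\Delta$ consists of odd points.

Take the pinch $v$ at the corner $(0,0)$ as the origin, again without renaming the classes.
Let $e_a$ and $e_b$ be its two edges in $Z_0$.
Apply Lemma~\ref{lem:strip} with $z=(-1,1)$, and let $f$ be the edge it provides.

If $f$ is a $c$-edge, its apex has $x\geq0$ and $x+y<0$, so $f$ crosses $e_b$.
If $f$ is an $a$-edge, its apex has $x<0$.
Then $h_b(v)>1$, and $e_b$ is not horizontal.
With $\ell=-x-y$, the lemma makes $(-1,0)$ an apex of class $b$ whose edges lie in $\{x+y\leq-1\}$.
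This contradicts the table.

So $f$ is a $b$-edge, and its apex has $x\geq0$ and $y\geq1$.
With $\ell=x+y$, the lemma makes $w=(1,0)$ an apex, of class $b$.
The open segment $vw$ lies in $U$.

Suppose $w$ is the apex of a tooth on $L_a$.
Then $h_a(v)\geq3$.
No edge enters the trapezoid with $-1<y<0$ between $e_a$ and that tooth.
The only lattice point on its open bottom side is $q=(2m,-1)$, of class $a$.
It is not an apex: a $c$-edge would enter the trapezoid, and a $b$-edge would cross $e_a$.
So $q$ is used.
The segment with midpoint $q$ is not horizontal, hence it crosses $vw$ and meets $U$.
This is impossible.

Therefore $w$ has a $c$-edge.
Let $f'$ be the leftmost one.
As $f$ does not cross $f'$, the apex of $f$ has $x=0$.
If that apex were above $(0,1)$, the lemma would make $(0,1)$ the apex of $c$-edges, and these would cross $f$.
So $f$ ends in $(0,1)$.

Cut along the prolongations of $f$ and $f'$.
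Together with the first cut and with $f$, $f'$ and $e_a$, they bound a quadrilateral without interior lattice points.
No edge enters it, since such an edge would meet $U$ or end in $w$ to the left of $f'$.
This quadrilateral is a piece without an even point, contradicting $\delta(Z_0)=0$.
\end{proof}

\section{Realizing real schemes}\label{sec:real}

\subsection{Hilbert's curves}
We recall the inductive step of Hilbert \cite{Hilbert}; see also \cite{Viro90}.
Let $E$ be an ellipse.
Let $C$ be an $M$-curve of degree $d$ with a loop $K$ that crosses $E$ in $2d$ points, in the same cyclic order on both curves.
Consecutive points are joined by an arc of $K$ and an arc of $E$, which gives $2d$ closed curves, the \emph{lenses}.
Select one lens, and take $d+2$ lines $\Lambda_i$ that meet $E$ in $2d+4$ distinct points of its arc.
For small $\varepsilon$ of the right sign, $CE+\varepsilon\Lambda_1\cdots\Lambda_{d+2}$ defines an $M$-curve of degree $d+2$.
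Its loops are small deformations of the lenses and of the other loops of $C$.
The loop from the selected lens can serve as the next $K$.

\begin{proposition}[Hilbert]\label{prop:hilbert}
In every degree $d\geq6$ there is an $M$-curve with exactly two outer ovals.
\end{proposition}

\begin{proof}
For even degrees, start with a second ellipse crossing $E$ in four points.
Two lenses lie inside $E$ and two outside.
Select one outside.
Besides $K$, the quartic has two ovals inside $E$ and one outside.

For odd degrees, start with a line crossing $E$, and select the non-contractible lens.
The cubic has its oval inside $E$.
Its pseudo-line forms three lenses inside $E$, two outside, and a non-contractible one.
Select one of the two outside.
Besides $J$ and $K$, the quintic has four ovals inside $E$ and one outside.

In both cases the selected lens was attached to $E$ from the outside.
So one lens of the next step encloses $E$ and $K$.
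Select any other lens.
The resulting schemes are $\scheme{1\sqcup1\scheme9}$ and $\scheme{J\sqcup1\sqcup1\scheme{13}}$, and $E$ lies inside the nonempty oval.
All further steps change the real scheme only inside that oval.
\end{proof}

\begin{corollary}\label{cor:all}
For every $d\geq8$ there is an $M$-curve of degree $d$ that is not isotopic to any T-curve of degree $d$.
Hence all nonempty real schemes of degree $d$ are realized by T-curves of degree $d$ if and only if $d\leq7$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:outer} and Proposition~\ref{prop:hilbert}.
The realizations for $d\leq7$ are in \cite{Limits}.
\end{proof}

In degrees eight and nine the examples include $\scheme{1\sqcup1\scheme{2\sqcup1\scheme{17}}}$ and $\scheme{J\sqcup1\sqcup1\scheme{3\sqcup1\scheme{22}}}$.

\subsection{T-curves with prescribed numbers of even and odd ovals}

\begin{theorem}\label{thm:pairs}
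Let $k$ be odd.
The pairs $(p,n)$ of maximal T-curves of degree $2k$ are exactly
\[
 \Bigl(\tfrac32k(k-1)+1-4j,\ \tfrac12(k-1)(k-2)+4j\Bigr),\qquad 0\leq j\leq\tfrac14(k^2-1).
\]
Each of them comes from a regular triangulation.
\end{theorem}

\begin{proof}
No other pairs occur, by Lemma~\ref{lem:euler}, \eqref{eq:haasbound} and Theorem~\ref{thm:ragsdale}.
It remains to realize $\omega(\cB)=8j$.

For odd $m<k$ let $T_m$ be the tooth with vertices $(1,0)$, $(m,m)$, $(2m+1,0)$.
Let $T_k$ be the cap with vertices $(1,0)$, $(k,k)$, $(2k,0)$.
Counting even points gives $\omega(T_m)=m^2-1$ for all odd $m\leq k$.

For $1\leq i\leq(m-3)/2$, the tooth with vertices $(4i+1,0)$, $(4i,3)$, $(4i+5,0)$ lies in $T_m$ and has weight $8$.
Remove the first few of these teeth from $T_m$.
This gives every weight divisible by $8$ that exceeds $(m-2)^2-1$ and is at most $m^2-1$.
Varying $m$ gives all multiples of $8$ from $0$ to $k^2-1$.
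Adding the mirror image of $T_k$ in the line $x=y$ gives those up to $2(k^2-1)$.

The edges of the small teeth triangulate their convex hull without interior vertices, and such a triangulation is regular.
This hull lies in $T_m$, which lies in the convex polygon that remains of $\Delta$ after removing the mirror image of $T_k$.
Lemma~\ref{lem:regular} gives a regular unimodular triangulation with all the required edges.
By Theorem~\ref{thm:haas}, twisting them gives a maximal T-curve with the desired black part.
\end{proof}

\section{Concluding remarks}\label{sec:outlook}

Demory \cite{Demory} proved that in even degree a maximal curve patchworked from an arbitrary lattice triangulation is isotopic to one from a unimodular triangulation.
So for even $d$ all our restrictions extend to non-unimodular patchworking.

For $k$ even, Theorem~\ref{thm:ragsdale} still allows one pair that violates \eqref{eq:ragsdale}.
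It corresponds to $\omega(\cW)=-1$.
The central face may then have positive defect, so our argument does not apply.
For $k=4$ this pair is excluded in \cite{Limits}.

\begin{question}
Is there an even $k\geq6$ and a maximal T-curve of degree $2k$ with $n=\frac32k(k-1)+1$?
\end{question}

The range $d\geq8$ in Theorem~\ref{thm:outer} is optimal, because Hilbert's curves of degrees six and seven are T-curves \cite{Limits}.
We did not try to optimize the number three.

\begin{question}
How does the least number of outer ovals of a maximal T-curve grow with the degree?
\end{question}

\end{document}
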